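\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumptions}[theorem]{Assumptions}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\Normal}{\mathrm N}
\newcommand{\bra}[1]{\langle #1\rangle}

\title{The Complexity of the Correlated Pseudo-Marginal Method\\ for Random Effects Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that the likelihood of $T$ independent observations can only be estimated, using $N$ Monte Carlo samples for each. The correlated pseudo-marginal method samples the exact posterior by moving the underlying Gaussian variables with an Ornstein--Uhlenbeck proposal. Deligiannidis, Doucet and Pitt gave evidence that $N$ of order $\sqrt T$ is necessary and sufficient for its autocorrelation time to stay bounded, and left the proof open. We prove both statements for random effects models with smooth weights whose moments are uniformly bounded. The optimal cost of an effective sample is therefore of exact order $T^{3/2}$.

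We also compute the limit of the asymptotic variance, and with it the constant in front of $T^{3/2}$. The chain is known to converge weakly to the penalty method, but the limiting variance has two further terms. One of them survives even when $N\gg\sqrt T$.

The guiding idea, due to Pillai, Stuart and Thi\'ery, is that a Metropolis chain with a Gaussian-reversible proposal follows a noisy gradient flow, whatever the dimension of the Gaussian space. We use the generator of that flow to couple, within a single step, the laws of the auxiliary variables at two values of the parameter.
\end{abstract}

\section{Introduction}\label{sec:intro}

A statistical model with one latent variable for each observation has a likelihood of the form
\begin{equation}\label{eq:lik}
\prod_{t=1}^T L_t(\theta),\qquad L_t(\theta)=\int\omega_t(\theta,v)\,\gamma(dv),
\end{equation}
where $\gamma$ is the standard Gaussian measure on $\R^d$. The integrals are rarely tractable. The pseudo-marginal method \cite{Bea,AR} replaces $L_t(\theta)$, inside a Metropolis--Hastings algorithm, by an average $N^{-1}\sum_i\omega_t(\theta,u_{t,i})$ over Gaussian samples. This leaves the posterior invariant for every $N$. If the samples are redrawn at each step, however, $N$ must grow in proportion to $T$, and a step costs $T^2$ evaluations \cite{DPDK,STRR,SDDP}.

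The correlated pseudo-marginal method, or CPM \cite{DDP,DLKS}, perturbs the samples instead of redrawing them:
\begin{equation}\label{eq:ou}
u'=\rho u+\sqrt{1-\rho^2}\,\zeta,\qquad \zeta\sim\Normal(0,I),\qquad \rho=1-\delta .
\end{equation}
Deligiannidis, Doucet and Pitt \cite{DDP} showed that, with $\delta$ of order $N/T$, the noise in the acceptance ratio is controlled however slowly $N$ grows. They also showed that the parameter chain converges weakly to the penalty method of \cite{CD}. Weak convergence concerns a fixed number of steps and does not determine the cost of estimation. Indeed they bounded from below the autocorrelation time of the error in the simulated score, and argued through an approximate splitting into fast and slow components that $N$ must grow like $\sqrt T$. Their simulations suggested that this rate is also sufficient. They left a rigorous treatment open, and as far as we know none has been given since. The purpose of this paper is to give one for the model \eqref{eq:lik}.

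The move \eqref{eq:ou} is the preconditioned Crank--Nicolson proposal \cite{BRSV}. Pillai, Stuart and Thi\'ery \cite{PST} proved that this proposal, followed by an accept-reject step, advances a noisy gradient flow by a time $\delta$ per iteration, and that this remains true in infinite dimensions. We apply their point of view to the $dNT$ auxiliary variables. Their theorem cannot be quoted here, because our potential changes with $T$ and $\theta$ and our acceptance probability does not tend to one. We ask instead what extra drift the flow would need in order to carry the conditional law of $u$ at $\theta$ to its conditional law at $\theta'$ in time $\delta$. This drift is found by solving a Poisson equation for the Ornstein--Uhlenbeck generator. For $|\theta'-\theta|\asymp T^{-1/2}$ its energy is of order $1/(\delta N)$. The noise in the acceptance ratio has variance of order $\delta T/N$. Both quantities can be kept bounded exactly when $N\gtrsim\sqrt T$.

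Our results turn this heuristic into three statements. Theorem \ref{thm:upper} shows that $N\asymp\sqrt T$ gives a bounded autocorrelation time, uniformly over all square integrable functions of $\theta$. Theorem \ref{thm:limit} gives the limit of the asymptotic variance. Theorem \ref{thm:lower} is a lower bound valid for every $N$, every $\rho\in[0,1)$ and every Gaussian random walk proposal for $\theta$. Together they give the optimal cost, to first order, in Corollary \ref{cor:cost}.

General comparison results for pseudo-marginal chains are proved in \cite{AV,ALPW22}, and spectral gaps for Gaussian-reversible proposals in \cite{HSV,ALPW24,KR}. A gap for the joint chain is not the right tool here. It registers the relaxation time $T/N$ of the auxiliary variables, and so leads to a cost of $T^2$. We work with the variational formula for the asymptotic variance \cite{KV}. The step in which limiting increments are shown to be a gradient plus a linear term is modelled on Varadhan's nongradient method \cite[Chapter 7]{KL}. The splitting of the noise into its component along the gradient of the potential and an independent remainder follows the drift computation in \cite{PST}.

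Section \ref{sec:prelim} fixes notation and assumptions. Section \ref{sec:limit} defines the algorithm and derives the upper bound and the limit theorem from three lemmas, which are proved in section \ref{sec:key}. The lower bound and the optimal tuning are the subject of section \ref{sec:cost}. In section \ref{sec:example} we check the assumptions for a logistic mixed model, and section \ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

The parameter lies in a convex set $\Theta\subset\R^p$. The dimensions $p$ and $d$ are fixed and $T$ is large. Given a centring point $\theta_T\in\Theta$, we use the local coordinate $x=\sqrt T(\theta-\theta_T)$, which ranges over a convex set $X_T$. The posterior density of $x$ is $\pi_T$, extended by zero outside $X_T$. The normalized weights are
\[
w_t(\theta,v)=\omega_t(\theta,v)/L_t(\theta)>0,\qquad w_t^x=w_t(\theta_T+x/\sqrt T,\cdot),
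\]
so that $\gamma(w_t^x)=1$. We use the following conventions.
\begin{itemize}
\item Constants $c,C>0$, and those implied by $\lesssim$, do not depend on $T$, $N$, $\delta$, $t$ or $x$. They may depend on a moment order $m$.
\item The symbol $\Delta$ denotes the increment of a function across a proposed move.
\item Vectors in $\R^{1+p}$ are indexed from $0$. We put $\iota=(1,0,\dots,0)$, and $\hat y=(0,y)$ for $y\in\R^p$.
\item An \emph{observable} is a continuous function $h:\R^p\to\R$ of polynomial growth.
\end{itemize}

\subsection{Gaussian Measure and the Ornstein--Uhlenbeck Operator}

Let $\delta\in(0,1]$. If $u\sim\gamma$ and $u'$ is given by \eqref{eq:ou}, then the pair $(u,u')$ has a symmetric law $G$. Write $Pg(u)=\E[g(u')\mid u]$. We use the letters $\gamma$, $G$ and $P$ in every dimension. The norm of $L^m(\gamma)$ or $L^m(G)$ is $\|\cdot\|_m$, the inner product of $L^2(\gamma)$ is $\bra{\cdot,\cdot}$, and $\|\cdot\|_{2,m}$ is the norm of the Gaussian Sobolev space $W^{2,m}(\gamma)$.

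The operator $P$ is self-adjoint and contracts every $L^m(\gamma)$. On centred functions its spectrum lies in $[0,\rho]$, and $\nabla Pg=\rho P\nabla g$. For $\rho>0$ we have $P=e^{sA}$ with $s=-\log\rho$, where $Ag=\sum_i\partial_i^2g-v\cdot\nabla g$.

The \emph{marginals} of a function $R(u,u')$ are its conditional expectations under $G$ given $u$ and given $u'$, in that order. For $g:\R^d\to\R$ and $u,u'\in(\R^d)^N$ define
\[
\bar g(u)=\frac1N\sum_{i=1}^Ng(u_i),\qquad n[g](u,u')=\bar g(u')-P\bar g(u).
\]
By the symmetry of $G$,
\begin{equation}\label{eq:marg}
n[g]\ \text{ has marginals }\ 0\ \text{ and }\ (I-P^2)\bar g .
\end{equation}
The following standard estimates are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:gauss}
Let $m\ge2$ and $g\in W^{1,m}(\gamma)$.
\begin{enumerate}
\item[(i)] $\|\Delta\bar g\|_m+\|n[g]\|_m\lesssim(\delta/N)^{1/2}\|\nabla g\|_m$, and $\|\bar g-\gamma(g)\|_m\lesssim N^{-1/2}\|\nabla g\|_m$.
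\item[(ii)] If $\gamma(g)=0$, then $(I-P^2)^{-1}g=\sum_{j\ge0}P^{2j}g$ satisfies $\|\nabla(I-P^2)^{-1}g\|_m\le\delta^{-1}\|\nabla g\|_m$.
\item[(iii)] If $\delta\le\frac12$ and $j\in\{1,2\}$, then $\|\nabla\{(I-P^j)g+j\delta Ag\}\|_m\lesssim\delta^{3/2}\|Ag\|_{2,m}$.
\item[(iv)] If $g>0$, $\varepsilon>0$ and $N\ge m/\varepsilon$, then $\|1/\bar g\|_m\le\gamma(g^{-\varepsilon})^{1/\varepsilon}$.
\end{enumerate}
\end{lemma}

\subsection{Assumptions}

The data are treated as a fixed sequence. The error of the likelihood estimator and the error of its score are described by the centred functions
\[
c_t^0=w_t^0-1,\qquad c_t^j=(-A)^{-1}\partial_{\theta_j}w_t(\theta_T,\cdot)\quad(1\le j\le p),
\]
where $(-A)^{-1}=\int_0^\infty e^{sA}\,ds$. Put $c_t=(c_t^0,\dots,c_t^p)$ and
\[
\Gamma_T^{ij}=\frac1T\sum_{t=1}^T\bra{\nabla c_t^i,\nabla c_t^j},\qquad
\cD_T(\varphi)=\iint_{|x'-x|\le1}\big(\pi_T(x)\wedge\pi_T(x')\big)\big(\varphi(x')-\varphi(x)\big)^2\,dx\,dx' .
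\]

\begin{assumptions}\label{ass}
The following hold for all large $T$.
\begin{enumerate}
\item[A1.] {\bf Regularity of the weights:} each $w_t$ is $C^4$ in $(\theta,v)$. For every $m<\infty$, its derivatives of orders $0$ to $4$ are bounded in $L^m(\gamma)$, uniformly in $t$ and $\theta\in\Theta$. For some $\varepsilon>0$, $\gamma(w_t(\theta,\cdot)^{-\varepsilon})$ is bounded uniformly in $t$ and $\theta$.
\item[A2.] {\bf Size of the noise:} $\Gamma_T$ converges to a matrix $\Gamma$, and $T^{-1}\sum_t\Var_\gamma w_t(\theta,\cdot)\ge c$ for all $\theta\in\Theta$.
\item[A3.] {\bf The exact posterior:} $\pi_T$ converges locally uniformly to the density $\pi$ of a nondegenerate centred Gaussian, each moment of $\pi_T$ is bounded in $T$, and $\Var_{\pi_T}\varphi\lesssim\cD_T(\varphi)$ for $\varphi\in L^2(\pi_T)$.
\end{enumerate}
\end{assumptions}

These assumptions are in force throughout.

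\begin{remark}
Assumption A3 does not involve the estimator. It says that a Bernstein--von Mises limit holds, and that the random walk Metropolis algorithm with the exact likelihood has a spectral gap bounded away from zero.
\end{remark}

We record some consequences. Since $\nabla e^{sA}=e^{-s}e^{sA}\nabla$, A1 and H\"older's inequality give
\begin{equation}\label{eq:reg}
\|\nabla c_t\|_m+\|Ac_t\|_{2,m}+\|Aw_t^x\|_{2,m}\lesssim1,\qquad
\|\nabla(w_t^{x'}-w_t^x)\|_m+\|\nabla A(w_t^{x'}-w_t^x)\|_m\lesssim\frac{|x'-x|}{\sqrt T}.
\end{equation}
Since $-Ac_t^j=\partial_{\theta_j}w_t(\theta_T,\cdot)$ for $j\ge1$, Taylor's formula reads
\begin{equation}\label{eq:taylor}
w_t^x=w_t^0-T^{-1/2}A(\hat x\cdot c_t)+O(|x|^2/T)\qquad\text{in }W^{1,m}(\gamma).
\end{equation}
We write $\Gamma$ in blocks $\Gamma_{00}\in\R$, $\Gamma_{*0}\in\R^p$ and $\Gamma_{**}\in\R^{p\times p}$. The Gaussian Poincar\'e inequality and A2 give $\Gamma_{00}>0$. Put $\Gamma^\perp=\Gamma_{**}-\Gamma_{*0}\Gamma_{*0}^{\mathsf T}/\Gamma_{00}$.

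\section{Limit Theorem for the Asymptotic Variance}\label{sec:limit}

In this section we define the chain, state the upper bound and the limit theorem, and prove them. The supporting lemmas are stated here and proved in section \ref{sec:4}.

\subsection{CPM Algorithm}

Let $u=(u_1,\dots,u_T)$ with $u_t\in(\R^d)^N$. Put $W_t^x=\overline{w_t^x}$ and $\ell^x(u)=\prod_tW_t^x(u_t)$. The extended target is $\pi_T(x)\ell^x(u)\,dx\,\gamma(du)$. From $(x,u)$ the algorithm proposes $u'$ by \eqref{eq:ou} and, independently, $x'\sim\Normal(x,\Lambda)$. Here $\Lambda$ is positive definite, and $q$ denotes the density of $x'-x$. The move is accepted with probability
\[
\alpha_T=1\wedge\frac{\pi_T(x')\,\ell'}{\pi_T(x)\,\ell},\qquad \ell=\ell^x(u),\quad\ell'=\ell^{x'}(u'),
\]
which is zero if $x'\notin X_T$. The unknown factors $L_t$ cancel in this ratio, and one step costs $NT$ evaluations of the functions $\omega_t$. The resulting kernel $K_T$ is reversible. Its behaviour is governed by the two numbers
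\[
\psi_T=\frac{\delta T}{N},\qquad \sigma_T^2=\frac1{\delta N}=\frac{T}{\psi_TN^2}.
\]

In stationarity, the law of $(u,u')$ given $(x,x')$ is $\Q^x=\ell\,G$. Under $\Q^x$ the pairs $(u_t,u_t')$ are independent. We write $\E^x$ for expectation under $\Q^x$, and $\E_T$ for expectation over $(x,x',u,u')$ in stationarity. The Dirichlet form of $K_T$ is
\begin{equation}\label{eq:dir}
\cE_T(f)=\tfrac12\E_T[\alpha_T(\Delta f)^2]
=\tfrac12\iint q(x'-x)\int\big(\pi_T(x)\ell\wedge\pi_T(x')\ell'\big)(\Delta f)^2\,dG\,dx\,dx' .
\end{equation}

For a function $h$ of $x$, let $\var(h,K_T)=\lim_kk^{-1}\Var\sum_{j\le k}h(x_j)$ be the asymptotic variance of the stationary chain. Its ratio to $\Var_{\pi_T}h$ is the integrated autocorrelation time. The spectral theorem gives, as in \cite{KV},
\begin{equation}\label{eq:var}
\var(h,K_T)=2\cV_T(h)-\Var_{\pi_T}h,\qquad
\cV_T(h)=\sup_f\{2\Cov(h,f)-\cE_T(f)\}.
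\end{equation}
The supremum may be taken over square integrable $f$ or over bounded $f$. Note that $\Cov(h,f)=\Cov_{\pi_T}(h,f^\circ)$, where
\[
f^\circ(x)=\int f(x,u)\,\ell^x(u)\,\gamma(du).
\]

\subsection{Upper Bound and Limit Theorem}

\begin{theorem}[Bounded autocorrelation time]\label{thm:upper}
Let $N\ge2/\varepsilon$ and $\delta\in(0,1]$. There is a constant $C_\Lambda$ such that, for every $h\in L^2(\pi_T)$,
\[
\var(h,K_T)\le C_\Lambda\exp\big(C(\psi_T+\sigma_T^2)\big)\Var_{\pi_T}h .
\]
In particular the autocorrelation times are uniformly bounded when $N=\lceil\sqrt T\rceil$ and $\delta=N/T$.
\end{theorem}

The limit theorem concerns a fixed $\Lambda$ and the regime
\begin{equation}\label{eq:regime}
\psi_T\to\psi\in(0,\infty),\qquad N/\sqrt T\to\beta\in(0,\infty],\qquad N/T\to0 .
\end{equation}
In this regime $N\to\infty$, $\delta\to0$ and $\sigma_T\to\sigma=1/(\beta\sqrt\psi)$, and $1/(\delta\sqrt T)$ is bounded.

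To describe the limit, let $x\sim\pi$ and $x'\sim\Normal(x,\Lambda)$. Independently, let
\begin{equation}\label{eq:eta}
\eta\sim\Normal(\bar\eta,2\Gamma),\qquad\bar\eta=-\sqrt\psi\,\Gamma\iota,\qquad Z=\sqrt\psi\,\eta_0,\qquad
\alpha=1\wedge\frac{\pi(x')e^Z}{\pi(x)} .
\end{equation}
Thus $Z\sim\Normal(-\kappa^2/2,\kappa^2)$ with $\kappa^2=2\psi\Gamma_{00}$. The law of $(x,x',Z)$ weighted by $\alpha$ is invariant under $(x,x',Z)\mapsto(x',x,-Z)$.

The penalty method is the $\pi$-reversible kernel $K$ that accepts $x'$ with probability $\E[\alpha\mid x,x']$. Its Dirichlet form is at least $\E[1\wedge e^Z]$ times that of the random walk Metropolis kernel for $\pi$. The latter has a spectral gap \cite[Theorem 1]{ALPW24}, so $K$ has one too. For centred $g_1,g_2\in L^2(\pi)$ put $(g_1,g_2)_K=\pi\big(g_1(I-K)^{-1}g_2\big)$, and define
\[
\bar\alpha=\E\alpha,\qquad r(x)=\E[\alpha Z\mid x],\qquad b=\tfrac12\E[\alpha Z^2]-(r,r)_K .
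\]
The function $r$ is centred, by the invariance just noted. We shall see that $b>0$. For an observable $h$, put $\tilde h=h-\pi(h)$ and $\mu_h=\int x\,h(x)\pi(x)\,dx\in\R^p$.

\begin{theorem}[Limiting variance]\label{thm:limit}
In the regime \eqref{eq:regime}, for every observable $h$, $\var(h,K_T)$ converges to
\begin{equation}\label{eq:V}
V(\beta,\psi)=\var(h,K)+\frac{2\,\mu_h^{\mathsf T}\Gamma^\perp\mu_h}{\bar\alpha\,\psi\,\beta^2}
+\frac2b\Big((\tilde h,r)_K+\frac{\mu_h\cdot\Gamma_{*0}}\beta\Big)^2 .
\end{equation}
\end{theorem}

The slow variables of the chain, and their increments, are
\[
F(u)=\Big(\frac N{\delta T}\Big)^{1/2}\sum_{t=1}^T\bar c_t(u_t),\qquad
\xi_t=\Big(\frac N{\delta T}\Big)^{1/2}\Delta\bar c_t,\qquad
\eta_T=\Delta F=\sum_{t=1}^T\xi_t .
\]
In the regime \eqref{eq:regime}, the symbol $o(T^{-1/2})$ will denote a function of $(u_t,u_t')$ which has that order in every $L^m(G)$, uniformly in $t$ and for $(x,x')$ in compact sets.

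The first lemma is the heart of the argument. It couples the laws of $u_t$ at $x$ and at $x'$ along a single proposal. The coupling is allowed to be a signed measure, which is why it can be written down exactly.

\begin{lemma}[One-step coupling]\label{lem:coupling}
For $x,x'\in X_T$ there are functions $M_t(u_t,u_t')$, with marginals $W_t^x$ and $W_t^{x'}$, such that
\begin{equation}\label{eq:Mbound}
\|M_t-W_t^x(u_t)\|_m^2+\|M_t-W_t^{x'}(u_t')\|_m^2\lesssim\frac{\psi_T+\sigma_T^2|x'-x|^2}{T}.
\end{equation}
In the regime \eqref{eq:regime} we have, with $y=x'-x$,
\begin{align}
M_t-W_t^x(u_t)&=\tfrac12(\sqrt\psi\,\iota+\sigma\hat y)\cdot\xi_t+o(T^{-1/2}),\label{eq:Mexp}\\
W_t^{x'}(u_t')-W_t^x(u_t)&=\sqrt\psi\,\iota\cdot\xi_t+o(T^{-1/2}),\label{eq:Wexp}\\
(N/\delta T)^{1/2}\,n[c_t]&=\xi_t+o(T^{-1/2}).\label{eq:nexp}
\end{align}
\end{lemma}

\begin{lemma}[Slow variables]\label{lem:slow}
For all $N$, $\delta$ and $x$ we have $\E^x|\eta_T|^4\lesssim1+\psi_T^2$. For an observable $h$ and $\lambda\in\R^{1+p}$,
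\[
\Cov(h,\lambda\cdot F)=\sigma_T\big(\lambda\cdot\Gamma\hat\mu_h+o(1)\big)\qquad\text{as }T\to\infty,
\]
where the term $o(1)$ does not depend on $N$ or $\delta$.
\end{lemma}

\begin{lemma}[Gaussian limit]\label{lem:clt}
Assume \eqref{eq:regime}. For each $x$, $\eta_T$ converges in law under $\Q^x$ to $\eta$. Suppose that $R_t(u_t,u_t')$, which may depend on $(x,x')$, satisfies
\[
\int R_t\,dG=1,\qquad R_t-W_t^x(u_t)=k\cdot\xi_t+o(T^{-1/2}),
\]
where $k\in\R^{1+p}$ is a continuous function of $(x,x')$. Then $\ell^{-1}\prod_tR_t$ is bounded in every $L^m(\Q^x)$, locally uniformly in $(x,x')$. Moreover, in $\Q^x$-probability,
\[
\ell^{-1}\prod_tR_t-\exp\big(k\cdot(\eta_T-\bar\eta)-k^{\mathsf T}\Gamma k\big)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Let $f$ be bounded. The product $M=\prod_tM_t$ has marginals $\ell^x$ and $\ell^{x'}$, so
\[
f^\circ(x')-f^\circ(x)=\int\Delta f\,M\,dG .
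\]
Since $1/(\ell\wedge\ell')\le1/\ell+1/\ell'$, the Cauchy--Schwarz inequality gives
\[
\big(f^\circ(x')-f^\circ(x)\big)^2\le\int(\ell\wedge\ell')(\Delta f)^2\,dG\;\int M^2\Big(\frac1\ell+\frac1{\ell'}\Big)\,dG .
\]
Each of the two terms in the last integral factorizes over $t$. Let $W$ stand for $W_t^x(u_t)$ or $W_t^{x'}(u_t')$. Both $M_t$ and $W$ integrate to one, so
\[
\int\frac{M_t^2}W\,dG=1+\int\frac{(M_t-W)^2}W\,dG\le1+\|M_t-W\|_4^2\,\|1/W\|_2 .
\]
By \eqref{eq:Mbound} and Lemma \ref{lem:gauss}(iv), the last integral in the previous display is at most $2\exp(C(\psi_T+\sigma_T^2))$ when $|x'-x|\le1$.

Now $\pi_T(x)\ell\wedge\pi_T(x')\ell'\ge(\pi_T(x)\wedge\pi_T(x'))(\ell\wedge\ell')$, and $q$ is bounded below on the unit ball. Hence \eqref{eq:dir} and A3 give
\begin{equation}\label{eq:poincare}
\Var_{\pi_T}f^\circ\lesssim\cD_T(f^\circ)\le C_\Lambda\exp\big(C(\psi_T+\sigma_T^2)\big)\,\cE_T(f).
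\end{equation}
Since $\Cov(h,f)^2\le\Var_{\pi_T}h\,\Var_{\pi_T}f^\circ$, the theorem follows from \eqref{eq:var}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For $\varphi\in L^2(\pi)$ and $\lambda\in\R^{1+p}$ define
\[
\Phi(\varphi,\lambda)=2\pi(\tilde h\varphi)+2\sigma\,\lambda\cdot\Gamma\hat\mu_h-\tfrac12\E\big[\alpha(\Delta\varphi+\lambda\cdot\eta)^2\big].
\]
We show that $\cV_T(h)\to\sup\Phi$, and then compute the supremum.

\begin{itemize}
\item {\bf Convergence of one step.}
Put $S_T=(x,x',\eta_T)$ and $S=(x,x',\eta)$. By A3 and Lemma \ref{lem:clt}, $S_T$ converges in law to $S$. Apply that lemma to $R_t=W_t^{x'}(u_t')$, using \eqref{eq:Wexp}. It gives $\ell'/\ell-\exp(\sqrt\psi\,\iota\cdot\eta_T)\to0$, and hence $\alpha_T-\alpha(S_T)\to0$ in probability.

It also bounds $\int(\ell'/\ell)^m\ell\,dG$ for every $m$. Exchanging $(x,u)$ with $(x',u')$ then bounds $\E^x(\ell/\ell')^{m-1}$. Therefore $1/\alpha_T$ is bounded in every $L^m(\Q^x)$, locally uniformly in $(x,x')$.

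\item {\bf Lower bound.}
Take $f=\varphi(x)+\lambda\cdot F(u)$ in \eqref{eq:var}, with $\varphi$ bounded and continuous. Lemma \ref{lem:slow} gives the limit of $\Cov(h,f)$ and the uniform integrability of $(\Delta f)^2$. Thus $2\Cov(h,f)-\cE_T(f)\to\Phi(\varphi,\lambda)$. Such $\varphi$ are dense in $L^2(\pi)$ and $\Phi$ is continuous, so $\liminf\cV_T(h)\ge\sup\Phi$.

\item {\bf A limit of near-maximizers.}
Pass to a subsequence along which $\cV_T(h)$ tends to its upper limit. Choose bounded centred functions $f_T$ that attain the supremum in \eqref{eq:var} to within $1/T$. By \eqref{eq:poincare} we have $|\Cov(h,f_T)|=O(\cE_T(f_T)^{1/2})$. It follows that $\cE_T(f_T)$ and $\Var_{\pi_T}f_T^\circ$ are bounded.

Along a further subsequence, $\sqrt{\pi_T}f_T^\circ$ converges weakly in $L^2(dx)$ to $\sqrt\pi f^\circ$, for some $f^\circ\in L^2(\pi)$. By A3, $\sqrt{\pi_T}(h-\pi_T(h))$ converges strongly to $\sqrt\pi\,\tilde h$. Hence
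\begin{equation}\label{eq:covlim}
\Cov(h,f_T)\to\pi(\tilde hf^\circ).
\end{equation}
The variables $Y_T=\sqrt{\alpha_T}\,\Delta f_T$ are bounded in $L^2$, so we may also assume that $(S_T,Y_T)$ converges in law to some $(S,Y)$. Put $\Omega(S)=\E[Y\mid S]/\sqrt\alpha$. The inequalities of Jensen and Fatou give
\begin{equation}\label{eq:fatou}
\tfrac12\E[\alpha\Omega^2]\le\liminf\cE_T(f_T).
\end{equation}
It remains to identify $\Omega$.

\item {\bf A family of exact identities.}
For $a,a'\in\R^{1+p}$ put
\[
R_t=M_t+(N/\delta T)^{1/2}\big\{n[a\cdot c_t](u_t,u_t')+n[a'\cdot c_t](u_t',u_t)\big\}.
\]
By \eqref{eq:marg}, the first marginal of $R_t$ depends only on $(x,a')$ and the second only on $(x',a)$. More precisely,
\begin{equation}\label{eq:exact}
\int\Delta f_T\prod_tR_t\,dG=B_T(x',a)-B_T(x,a'),
\end{equation}
where
\[
B_T(x,a)=\int f_T(x,u)\prod_t\big\{W_t^x+(N/\delta T)^{1/2}(I-P^2)(a\cdot\bar c_t)\big\}(u_t)\,\gamma(du).
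\]
In particular $B_T(x,0)=f_T^\circ(x)$.

Exchanging $u_t$ and $u_t'$ changes the sign of $\xi_t$. So by \eqref{eq:Mexp} and \eqref{eq:nexp}, Lemma \ref{lem:clt} applies to $R_t$ with
\[
k=\tfrac12(\sqrt\psi\,\iota+\sigma\hat y)+a-a',\qquad y=x'-x .
\]
The exponential factor in that lemma moves the mean of $\eta$ to $\bar\eta+2\Gamma k=\Gamma(\sigma\hat y+2a-2a')$. Accordingly, define
\[
H(x,x',a)=\int\Omega(x,x',\cdot)\,d\Normal\big(\Gamma(\sigma\hat y+2a),2\Gamma\big).
\]
For almost every $(x,x')$ this is finite and continuous in $a$, by \eqref{eq:fatou} and the Cauchy--Schwarz inequality.

Let $\chi(x,x')$ be continuous with compact support. The integral of \eqref{eq:exact} against $\chi\,dx\,dx'$ equals $\E_T[D_TY_T]$, where
\[
D_T=\frac{\chi(x,x')}{\pi_T(x)\,q(x'-x)}\;\alpha_T^{-1/2}\;\ell^{-1}\prod_tR_t .
\]
By the first step and Lemma \ref{lem:clt}, $D_T$ is bounded in $L^4$. It differs from a fixed continuous function of $S_T$ by a term that tends to zero in probability. So $D_TY_T$ is uniformly integrable, and we may pass to the limit. This shows that, against every such $\chi$,
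\begin{equation}\label{eq:pexider}
B_T(x',a)-B_T(x,a')\longrightarrow H(x,x',a-a').
\end{equation}

\item {\bf Identification of the limit.}
Taking $a=a'=0$ gives $H(x,x',0)=f^\circ(x')-f^\circ(x)$. Next take the alternating sum of \eqref{eq:pexider} over the pairs $(a,a')$, $(a,0)$, $(0,a')$ and $(0,0)$. The left side vanishes, so
\[
H(x,x',a-a')-H(x,x',a)-H(x,x',-a')+H(x,x',0)=0 .
\]
For almost every $(x,x')$ this holds for all rational $a,a'$, and then for all $a,a'$ by continuity. Hence $H(x,x',a)-H(x,x',0)=2a\cdot\nu(x,x')$ for some vector $\nu(x,x')$.

This expression is the limit of $B_T(x',a)-B_T(x',0)$, so it does not depend on $x$. It is also the limit of $B_T(x,0)-B_T(x,-a)$, so it does not depend on $x'$. Thus $\nu$ is constant. Since $H$ depends on $a$ only through $\Gamma a$, we have $\nu=\Gamma\lambda$ for some $\lambda$.

The function $\Delta f^\circ+\lambda\cdot(\eta-\sigma\Gamma\hat y)$ has the same transform $H$ as $\Omega$. By uniqueness of Laplace transforms on the range of $\Gamma$, the two agree almost surely. That is,
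\[
\Omega=\Delta\varphi+\lambda\cdot\eta,\qquad \varphi(x)=f^\circ(x)-\sigma\lambda\cdot\Gamma\hat x .
\]
Now \eqref{eq:covlim} and \eqref{eq:fatou} give $\limsup\cV_T(h)\le\Phi(\varphi,\lambda)\le\sup\Phi$.

\item {\bf Evaluation of the supremum.}
Write $\lambda=(\lambda_0,\lambda_*)$ and $\eta=(\eta_0,\eta_*)$. The vector $\eta^\perp=\eta_*-\Gamma_{*0}\eta_0/\Gamma_{00}$ has law $\Normal(0,2\Gamma^\perp)$ and is independent of $(x,x',Z)$. Define $z\in\R$ by $\sqrt\psi\,z=\lambda_0+\lambda_*\cdot\Gamma_{*0}/\Gamma_{00}$. Then
\[
\lambda\cdot\eta=zZ+\lambda_*\cdot\eta^\perp,\qquad
\sigma\lambda\cdot\Gamma\hat\mu_h=z\,\mu_h\cdot\Gamma_{*0}/\beta+\sigma\mu_h^{\mathsf T}\Gamma^\perp\lambda_* .
\]
The invariance noted after \eqref{eq:eta} gives $\frac12\E[\alpha Z\Delta\varphi]=-\pi(r\varphi)$. Therefore
\begin{align*}
\Phi={}&\Big\{2\pi\big((\tilde h+zr)\varphi\big)-\tfrac12\E[\alpha(\Delta\varphi)^2]\Big\}
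+\Big\{2\sigma\mu_h^{\mathsf T}\Gamma^\perp\lambda_*-\bar\alpha\,\lambda_*^{\mathsf T}\Gamma^\perp\lambda_*\Big\}\\
&+2z\,\mu_h\cdot\Gamma_{*0}/\beta-\tfrac12z^2\,\E[\alpha Z^2].
\end{align*}
The supremum of the first bracket over $\varphi$ is $(\tilde h+zr,\tilde h+zr)_K$. The supremum of the second over $\lambda_*$ is $\sigma^2\mu_h^{\mathsf T}\Gamma^\perp\mu_h/\bar\alpha$. What remains is a quadratic in $z$ with leading coefficient $-b$.

The same computation shows that $b=\inf_\varphi\frac12\E[\alpha(\Delta\varphi+Z)^2]$. This is positive, because under the weight $\alpha$ the variable $Z$ has positive conditional variance given $(x,x')$. Maximizing over $z$ and using \eqref{eq:var} gives \eqref{eq:V}.\qedhere
\end{itemize}
\end{proof}

\section{Key Estimates}\label{sec:key}\label{sec:4}

We now prove the three lemmas. By Lemma \ref{lem:gauss} and \eqref{eq:reg},
\begin{equation}\label{eq:basic}
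\|\xi_t\|_m\lesssim T^{-1/2},\qquad\|W_t^x-1\|_m\lesssim N^{-1/2},\qquad\|1/W_t^x\|_m\lesssim1\ \text{ if }N\ge m/\varepsilon .
\end{equation}
For a function $g$ of $(u_t,u_t')$ we have $\E^x|g|^m\le\|W_t^x\|_2\|g\|_{2m}^m$. Moment bounds under $G$ therefore carry over to $\Q^x$.

\subsection{Coupling Estimates}

\begin{proof}[Proof of Lemma \ref{lem:coupling}]
The function $w_t^{x'}-Pw_t^x$ is centred. Define
\[
g_t=(I-P^2)^{-1}(w_t^{x'}-Pw_t^x),\qquad M_t=W_t^x(u_t)+n[g_t](u_t,u_t').
\]
By \eqref{eq:marg}, the marginals of $M_t$ are $W_t^x$ and $PW_t^x+(I-P^2)\bar g_t=W_t^{x'}$.

\begin{itemize}
\item {\bf Size.}
We have $\|\nabla(I-P)w_t^x\|_m\lesssim\delta$. This follows from Lemma \ref{lem:gauss}(iii) if $\delta\le\frac12$, and is trivial otherwise. With $y=x'-x$, Lemma \ref{lem:gauss}(ii) and \eqref{eq:reg} then give $\|\nabla g_t\|_m\lesssim1+|y|/(\delta\sqrt T)$. By Lemma \ref{lem:gauss}(i),
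\[
\|n[g_t]\|_m^2\lesssim\frac\delta N+\frac{|y|^2}{\delta NT}=\frac{\psi_T+\sigma_T^2|y|^2}T,\qquad
\|W_t^{x'}(u_t')-W_t^x(u_t)\|_m^2\lesssim\frac\delta N+\frac{|y|^2}{NT}.
\]
Since $\delta\le1$, this proves \eqref{eq:Mbound}.

\item {\bf Expansions.}
Assume \eqref{eq:regime}, so that $\delta/N\asymp1/T$. The difference between $W_t^{x'}(u_t')-W_t^x(u_t)$ and $\Delta\bar c_t^0=\sqrt{\psi_T}\,\iota\cdot\xi_t$ has norm $O((NT)^{-1/2})$. This gives \eqref{eq:Wexp}. Next, $n[c_t]-\Delta\bar c_t=(I-P)\bar c_t(u_t)$ has norm $O(\delta N^{-1/2})$, by Lemma \ref{lem:gauss}(i) and (iii). This gives \eqref{eq:nexp}.

For \eqref{eq:Mexp}, let
\[
\tilde g_t=\tfrac12c_t^0+(2\delta\sqrt T)^{-1}\,\hat y\cdot c_t .
\]
Its coefficients are bounded. Note that $T^{-1}=o(\delta)$. In the seminorm $\|\nabla\cdot\|_m$, the estimates \eqref{eq:reg}, \eqref{eq:taylor} and Lemma \ref{lem:gauss}(iii) give
\begin{align*}
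w_t^{x'}-Pw_t^x&=(w_t^{x'}-w_t^x)+(I-P)w_t^x\\
&=-T^{-1/2}A(\hat y\cdot c_t)-\delta Ac_t^0+o(\delta)\\
&=-2\delta A\tilde g_t+o(\delta)=(I-P^2)\tilde g_t+o(\delta).
\end{align*}
By Lemma \ref{lem:gauss}(ii), $\|\nabla(g_t-\tilde g_t)\|_m\to0$, and so $n[g_t]=n[\tilde g_t]+o(T^{-1/2})$. Finally apply \eqref{eq:nexp}, using $\sqrt{\psi_T}/(\delta\sqrt T)=\sigma_T$.\qedhere
\end{itemize}
\end{proof}

\subsection{Drift Estimates}

\begin{proof}[Proof of Lemma \ref{lem:slow}]
For centred $g$, independence of the $N$ samples gives $\bra{W_t^x,\bar g}=N^{-1}\bra{w_t^x,g}$. Hence
\begin{equation}\label{eq:drift}
\E^x\xi_t=-(\delta TN)^{-1/2}\bra{w_t^x,(I-P)c_t}.
\end{equation}
The inner product equals $\frac12\int\Delta w_t^x\,\Delta c_t\,dG$, which is $O(\delta)$ by Lemma \ref{lem:gauss}(i) with $N=1$. Thus $|\E^x\xi_t|\lesssim\sqrt{\psi_T}/T$. The $\xi_t$ are independent and satisfy \eqref{eq:basic}, so $\E^x|\eta_T|^4\lesssim1+\psi_T^2$.

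Similarly, by \eqref{eq:taylor} and the identity $\bra{-Ac_t^j,c_t^i}=\bra{\nabla c_t^j,\nabla c_t^i}$,
\[
F^\circ(x)=(\delta TN)^{-1/2}\sum_t\bra{w_t^x,c_t}=F^\circ(0)+\sigma_T\big\{\Gamma_T\hat x+O(|x|^2/\sqrt T)\big\}.
\]
The expression in braces does not depend on $N$ or $\delta$. By A3 we have $\Cov_{\pi_T}(h,x)\to\mu_h$, and the remainder contributes $O(T^{-1/2})$ to the covariance.
\end{proof}

\subsection{Noise Estimates}

\begin{proof}[Proof of Lemma \ref{lem:clt}]
Lemma \ref{lem:gauss} gives $(I-P)c_t=-\delta Ac_t+o(\delta)$ in $L^2(\gamma)$, uniformly in $t$. By \eqref{eq:drift}, it follows that $\sum_t\E^x\xi_t\to-\sqrt\psi\,\Gamma\iota=\bar\eta$. In the same way,
\[
\sum_t\int\xi_t^i\xi_t^j\,dG=\frac2{\delta T}\sum_t\bra{c_t^i,(I-P)c_t^j}\longrightarrow2\Gamma^{ij}.
\]
By \eqref{eq:basic}, replacing $G$ with $\Q^x$ changes this sum by $O(N^{-1/2})$. Centring the $\xi_t$ changes it by $O(1/T)$. The fourth moments sum to $O(1/T)$, so Lyapunov's theorem gives the convergence of $\eta_T$.

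The second part is a likelihood expansion of Le Cam's type. Put $\epsilon_t=R_t/W_t^x(u_t)-1$. Under $\Q^x$ these variables are independent and centred. By \eqref{eq:basic}, $1/W_t^x\to1$ in every $L^m$, so
\[
\epsilon_t=k\cdot(\xi_t-\E^x\xi_t)+\epsilon_t',\qquad\E^x\epsilon_t'=0,\qquad\epsilon_t'=o(T^{-1/2}).
\]
For $m\ge2$, the inequality $|1+s|^m\le1+ms+C(s^2+|s|^m)$ gives $\E^x|1+\epsilon_t|^m\le1+O(1/T)$. This bounds the moments of $\prod_t(1+\epsilon_t)=\ell^{-1}\prod_tR_t$.

By independence, $\sum_t\epsilon_t'\to0$ in $L^2$. Since $\sum_t\E^x\epsilon_t^4=O(1/T)$, we also have $\max_t|\epsilon_t|\to0$ and $\sum_t\epsilon_t^2\to2k^{\mathsf T}\Gamma k$ in probability. The expansion of $\log(1+\epsilon_t)$ to second order completes the proof.
\end{proof}

\section{Computational Complexity}\label{sec:cost}

Theorem \ref{thm:limit} describes one scaling regime. We now show that no other scaling does better.

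\subsection{A Lower Bound for Every Tuning}

\begin{lemma}[Acceptance probability]\label{lem:acc}
For all $N\ge1$, $\delta\in(0,1]$ and $\Lambda$, we have $\E_T\alpha_T\le\exp(-c\psi_T)$.
\end{lemma}

\begin{proof}
Let $W=W_t^x$ and $v_t=\Var_\gamma w_t^x$. The Cauchy--Schwarz inequality and \eqref{eq:basic} give
\[
\frac{v_t}N=\|W-1\|_2^2\le\|\sqrt W-1\|_2\,\|(W-1)(\sqrt W+1)\|_2\lesssim N^{-1/2}\|\sqrt W-1\|_2 .
\]
Hence $\Var_\gamma\sqrt W\ge1-\gamma(\sqrt W)=\frac12\|\sqrt W-1\|_2^2\ge cv_t^2/N$. Therefore
\[
\bra{\sqrt W,P\sqrt W}\le1-\delta\Var_\gamma\sqrt W\le\exp(-c\delta v_t^2/N).
\]
By A2 we have $\sum_tv_t^2\ge cT$ for every $x\in X_T$. Since $P$ is positive semidefinite, the Cauchy--Schwarz inequality for the form $\bra{\cdot,P\cdot}$ yields
\[
\int\sqrt{\ell\ell'}\,dG=\prod_t\big\langle(W_t^x)^{1/2},P(W_t^{x'})^{1/2}\big\rangle\le\exp(-c\psi_T).
\]
To finish, bound the minimum of $\pi_T(x)\ell$ and $\pi_T(x')\ell'$ by their geometric mean, and note that $\iint q(x'-x)\sqrt{\pi_T(x)\pi_T(x')}\,dx\,dx'\le1$.
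\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
Let $h$ be an observable with $\mu_h^{\mathsf T}\Gamma_{**}\mu_h>0$. There is $c_h>0$ such that, for all large $T$ and all $N\ge1$, $\delta\in(0,1]$ and $\Lambda$,
\[
\var(h,K_T)\ge c_h\Big(1+\frac T{N^2}\,\frac{\exp(c\psi_T)}{\psi_T}\Big).
\]
In particular, bounded asymptotic variance requires $N\gtrsim\sqrt T$.
\end{theorem}

\begin{proof}
We first check that $K_T$ is positive semidefinite, by an argument that goes back to \cite{Bax}. The proposal kernel is positive semidefinite on $L^2(dx\otimes\gamma)$. For $a,a'\ge0$ we have $a\wedge a'=\int_0^\infty1_{\{a>s\}}1_{\{a'>s\}}\,ds$. So the accepted moves make a nonnegative contribution to the quadratic form of $K_T$, and so do the rejected moves.

It follows that $\cE_T(h)\le\Var_{\pi_T}h$, and hence $\cV_T(h)\ge\Var_{\pi_T}h$. By \eqref{eq:var},
\[
\var(h,K_T)\ge\cV_T(h)\ge\Var_{\pi_T}h\longrightarrow\Var_\pi h>0 .
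\]
Now take $f=\hat\mu_h\cdot F$. By Lemma \ref{lem:slow}, $\Cov(h,f)\ge\frac12\sigma_T\,\mu_h^{\mathsf T}\Gamma_{**}\mu_h$ for large $T$. Lemmas \ref{lem:slow} and \ref{lem:acc} give
\[
\cE_T(f)\le\tfrac12|\mu_h|^2(\E_T\alpha_T)^{1/2}(\E_T|\eta_T|^4)^{1/2}\lesssim|\mu_h|^2(1+\psi_T)\exp(-c\psi_T/2).
\]
The factor $1+\psi_T$ is absorbed by decreasing $c$. Since $\cV_T(h)\ge\Cov(h,f)^2/\cE_T(f)$ and $\sigma_T^2=T/(\psi_TN^2)$, the bound follows.
\end{proof}

\subsection{Optimal Tuning}

A mean square error $\epsilon^2$ for $\pi_T(h)$ costs, as $\epsilon\to0$, about $NT\var(h,K_T)/\epsilon^2$ evaluations. For a fixed $\Lambda$ we therefore define
\[
\mathcal C_T(h)=\inf_{N\ge1,\ 0<\delta\le1}NT\,\var(h,K_T).
\]

\begin{corollary}[Optimal cost]\label{cor:cost}
If $\mu_h^{\mathsf T}\Gamma_{**}\mu_h>0$, then
\[
\lim_{T\to\infty}T^{-3/2}\,\mathcal C_T(h)=\min_{\beta,\psi\in(0,\infty)}\beta\,V(\beta,\psi)\in(0,\infty).
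\]
Any tuning that comes within a constant factor of the optimum has $N\asymp\sqrt T$ and $\delta\asymp T^{-1/2}$.
\end{corollary}

\begin{proof}
Given $(\beta,\psi)$, take $N=\lceil\beta\sqrt T\rceil$ and $\delta=\psi N/T$. Theorem \ref{thm:limit} shows that $\limsup T^{-3/2}\mathcal C_T(h)\le\beta V(\beta,\psi)$.

Conversely, put $\beta_T=N/\sqrt T$. Theorem \ref{thm:lower} gives
\[
T^{-3/2}\,NT\var(h,K_T)\ge c_h\Big(\beta_T+\frac{\exp(c\psi_T)}{\beta_T\psi_T}\Big).
\]
The right side is bounded away from zero. It is bounded above only if $(\beta_T,\psi_T)$ stays in a compact subset of $(0,\infty)^2$, which proves the last claim. Applying Theorem \ref{thm:limit} along a convergent subsequence of near-minimizers, we find that $\liminf T^{-3/2}\mathcal C_T(h)=\beta V(\beta,\psi)$ at some point $(\beta,\psi)$. This point must be a minimizer.
\end{proof}

\begin{remark}[Odd observables]
The function $r$ is even, and $K$ commutes with the reflection $x\mapsto-x$. For odd $h$, such as a coordinate of the parameter, we thus have $(\tilde h,r)_K=0$ and
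\[
\beta V(\beta,\psi)=\beta\var(h,K)+\frac{s(\psi)}\beta,\qquad
s(\psi)=\frac{2\mu_h^{\mathsf T}\Gamma^\perp\mu_h}{\bar\alpha\psi}+\frac{2(\mu_h\cdot\Gamma_{*0})^2}b .
\]
This is the form of cost curve that is fitted to simulation output in \cite{DDP}. The best choice is $\beta^2=s(\psi)/\var(h,K)$. At that choice the asymptotic variance is exactly twice that of the penalty method.
\end{remark}

\begin{remark}[Even observables]\label{rem:even}
For even $h$ we have $\mu_h=0$, and
\[
V(\beta,\psi)=\var(h,K)+\frac2b\,(\tilde h,r)_K^2\qquad\text{for every }\beta\in(0,\infty].
\]
The excess need not vanish. The function $r$ is bounded and continuous. It is not zero, because $r(x)\to-\kappa^2/4$ as $|x|\to\infty$: in that limit half of the proposals are accepted and half are rejected, whatever the value of $Z$. So $h=r$ has a strictly positive excess. The asymptotic variance of CPM therefore need not converge to that of its weak limit, even when $\sqrt T\ll N\ll T$.
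\end{remark}

\section{An Example}\label{sec:example}

We verify Assumptions \ref{ass} for logistic regression with a random intercept of known standard deviation $\tau>0$. Unit $t$ has $n_0$ binary responses $Y_{tj}$. Given its latent variable $v\sim\Normal(0,1)$, they are independent with
\[
\mathbb P(Y_{tj}=1\mid v)=\mathrm{logit}^{-1}(z_{tj}\cdot\theta+\tau v).
\]
The covariates $z_{tj}$ are independent, with a common density of bounded support. The prior is uniform on a compact convex set $\Theta$. The data are drawn from the model at an interior point $\theta_0$, and $\theta_T$ is the posterior mode. The statements below hold almost surely.

\begin{itemize}
\item {\bf The weights.}
The conditional likelihood $\omega_t$ and its derivatives are bounded, and $\omega_t\ge c\exp(-n_0\tau|v|)$. This gives A1. Each $\omega_t$ is nonconstant in $v$, so $\Var_\gamma w_t\ge c$ by compactness.

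\item {\bf The limits.}
The function $v^2/2-\log\omega_t$ has a positive definite Hessian jointly in $v$ and the $n_0$ linear predictors. By the Brascamp--Lieb form of Pr\'ekopa's theorem \cite{BL}, $-\log L_t$ has a positive definite Hessian in the predictors. Compactness and the uniform law of large numbers then give $\theta_T\to\theta_0$ and the convergence of $\Gamma_T$. They also show that $U=\log\pi_T(0)-\log\pi_T$ satisfies $cI\preceq\nabla^2U\preceq CI$ on $X_T$, and that $\nabla^2U$ converges locally uniformly to the Fisher information. This proves A2 and the first two parts of A3.

\item {\bf The spectral gap.}
We have $c|x|^2\le U(x)\le C|x|^2$, and $X_T$ lies between two centred balls with radii of order $\sqrt T$. Choose $r_0<\frac14$ so small that $x\in X_T$ and $|y|\le2r_0|x|$ imply $y\in X_T$ and $U(y)\le U(x)/2$.

For $|x|\ge R\ge1$, let $x'$ be uniform on the ball of radius $r_0$ about $x-x/(2|x|)$. Then $x'=(1-s)x+sy$, with $s=1/(2|x|)$ and $y$ as above. By convexity, $x'\in X_T$ and $U(x')\le U(x)-cR/4$. Also $|x'-x|\le1$. Averaging the inequality $\varphi(x)^2\le2(\Delta\varphi)^2+2\varphi(x')^2$ gives
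\[
\int_{|x|\ge R}\varphi^2\pi_T\le C\cD_T(\varphi)+Ce^{-cR/4}\int\varphi^2\pi_T .
\]
Fix $R$ so that the last coefficient is at most $\frac12$, and subtract from $\varphi$ its average over $\{|x|<R\}$. On that ball $\pi_T$ lies between positive constants. Chaining over a finite cover by overlapping balls of radius $\frac12$ gives $\int_{|x|<R}\varphi^2\pi_T\lesssim\cD_T(\varphi)$. This completes A3.

\item {\bf Nondegeneracy.}
If $y^{\mathsf T}\Gamma_{**}y=0$, then $y\cdot\nabla_\theta\log\omega_t(\theta_0,v)$ is almost surely constant in $v$. Letting $v\to\pm\infty$ gives $\sum_jy\cdot z_{tj}=0$ almost surely, so $y=0$.
\end{itemize}

Thus $\Gamma_{**}$ is positive definite, and Corollary \ref{cor:cost} applies to the posterior mean of every regression coefficient.

\section{Conclusion}\label{sec:conc}

The results can be read in two ways.

\begin{itemize}
\item {\bf Statistics.}
For random effects models, the optimally tuned CPM algorithm costs a constant multiple of $T^{3/2}$ evaluations per effective sample, as predicted in \cite{DDP}. The constant is given by Corollary \ref{cor:cost}. For posterior means, $N$ should be chosen so that the autocorrelation time is twice that of the penalty method.

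\item {\bf Probability.}
The auxiliary variables move only a distance of order $\sqrt\delta$ along their flow in each step, and they disappear from the weak limit of the parameter chain. They nevertheless contribute to its asymptotic variance at leading order. Their contribution is computed from the inverse of the Ornstein--Uhlenbeck generator.
\end{itemize}

Our proofs use the product form \eqref{eq:lik} and moment bounds that are uniform in $t$. They do not cover weights with heavy tails, or weights whose moments grow without bound along the data. Nor do they cover the particle filter estimators for state-space models considered in \cite{DDP}, for which the corresponding question remains open.

\appendix
\section{Proof of Lemma \ref{lem:gauss}}\label{app}

\begin{proof}
(i) First let $N=1$. We use the rotation argument of Maurey and Pisier \cite{Pis}. Put $v_s=v\cos s+\zeta\sin s$, with $v$ and $\zeta$ independent standard Gaussians. Then $(v_s,\dot v_s)$ has the same law as $(v,\zeta)$, and $v'=v_{s_0}$ with $s_0=\arccos\rho\le\frac\pi2\sqrt\delta$. Hence
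\[
\|\Delta g\|_m\le\int_0^{s_0}\|\nabla g(v_s)\cdot\dot v_s\|_m\,ds\lesssim\sqrt\delta\,\|\nabla g\|_m .
\]
Conditioning on $v$ gives the same bound for $(I-P)g$, and hence for $g(v')-Pg(v)$. The case $\delta=1$ bounds $g-\gamma(g)$. For general $N$, each of the three quantities is an average of $N$ independent centred copies. The Marcinkiewicz--Zygmund inequality supplies the factor $N^{-1/2}$.

(ii) We have $\|\nabla P^{2j}g\|_m\le\rho^{2j}\|\nabla g\|_m$ and $1-\rho^2\ge\delta$. By (i), the series converges in $W^{1,m}(\gamma)$.

(iii) With $s=-j\log\rho=j\delta+O(\delta^2)$ we have $(I-P^j)g=-\int_0^se^{rA}Ag\,dr$. Moreover $\nabla e^{rA}Ag=e^{-r}e^{rA}\nabla Ag$. By the proof of (i), this differs from $\nabla Ag$ by $O(\sqrt r\,\|Ag\|_{2,m})$ in $L^m(\gamma)$. Integrate in $r$.

(iv) The arithmetic-geometric mean inequality and Jensen's inequality give
\[
\gamma(\bar g^{-m})\le\gamma(g^{-m/N})^N\le\gamma(g^{-\varepsilon})^{m/\varepsilon}.\qedhere
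\]
\end{proof}

\end{document}
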